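# Falling times in a disordered system with non-relaxational dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how long the Ising $p$-spin model with partially symmetric couplings keeps moving before it slows down for an exponentially long period. For every degree of symmetry $0<\alpha<1$, this time is $\exp[(\Psi+o(1))N\log p/p]$ when $N\to\infty$ and then $p\to\infty$. We obtain $\Psi$ at any fixed multiple of the dynamical temperature of the symmetric model. At low temperature $\Psi=(1+\sqrt{1-\alpha})/2\alpha$. The proof applies to typical samples and uses neither a Gibbs measure nor mean-field equations.

---

When a disordered system obeys detailed balance, its long time scales can be estimated from free-energy barriers. Many systems of interest, such as neural networks and ecosystems, have non-reciprocal forces, and their stationary measure is unknown. A state of rapid motion may then coexist with many traps. Whether the traps matter for a system of $N$ variables depends on how long it takes to find one.

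Crisanti and Sompolinsky [1] found that asymmetry suppresses the spin-glass phase in mean-field dynamics. Cugliandolo, Kurchan, Le Doussal and Peliti (CKLP) [2] then gave numerical evidence that traps survive in $p$-spin models with $p>2$. In their simulations of the Ising model, rapid motion alternates with trapping. They left open how the falling and escaping times scale with $N$.

The stable equilibria of the spherical version have since been counted, on average [3] and, for $p>9$, in typical samples [4]. The chaotic state has been studied at $N=\infty$ [5]. Exponential transients in deterministic asymmetric networks are known from simulations and from an annealed approximation [6]. For symmetric couplings there are proofs of exponentially slow mixing from the worst initial condition [7], and of the failure of Langevin dynamics to find stable minima in times independent of $N$ [8]. None of these results gives the falling time from a random start.

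We prove here that, for large $p$, the falling time of the CKLP Ising model is exponential in $N$ for all $0<\alpha<1$, and we find the leading term of its exponent. We also prove an exponential lower bound on the escaping time of the traps that we construct. We do not treat $p=3$, the value simulated in [2].

The mechanism is as follows. For large $p$, the forces are renewed after about $N/p$ flips. The local stabilities are then spread with unit variance around a mean $x$, and the system is trapped when fewer than about $N/p$ spins remain active. Paths along which $x$ climbs this high are rare. However, the dynamics has fewer moves to choose from as $x$ grows, so it follows each such path with an enhanced probability. The exponent results from the competition of these two effects.

We first state the result. We then show that a moving system avoids the atypical regions of its sample. Outside these regions we bound the probability of a climb from above, and finally we construct climbs that attain the bound.

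Consider spins $s_i=\pm1$, $i=1,\dots,N$, and write $s_A=\prod_{j\in A}s_j$. The stability of spin $i$, which is $s_i$ times the force on it, is $h_i=u_i+v_i$, with

$$u_i(s)=\sqrt\alpha\sum_{A\ni i}g_A\,s_A,\qquad v_i(s)=\sqrt{1-\alpha}\sum_{A\ni i}g_{i,A}\,s_A .$$

The sums run over sets of $p$ sites. All the $g$'s are independent centered Gaussians of variance $1/\binom{N-1}{p-1}$. Spin $i$ flips at the Metropolis rate $w(h_i)=\min(1,e^{-2\beta h_i})$. This is the Ising model of [2] in continuous time, with forces normalized to unit variance. We monitor the mean stability $x=N^{-1}\sum_iu_i$ and the activity $\rho=N^{-1}\sum_iw(h_i)$.

Put $L=\log p$, $\gamma=\sqrt{1-\alpha}$ and $\beta=b\sqrt L$. In these units the dynamical transition of the symmetric model is predicted at $b=\sqrt2$ for large $p$ [9]. Define

$$G(x)=\max_{0\le\lambda\le2\beta}\Big(\lambda x-\frac{\lambda^2}2\Big),\qquad \theta(x)=\frac{x+\sqrt{x^2-2\alpha G(x)}}{\alpha},\qquad V(x)=\int_0^x\theta .\tag{1}$$

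The maximum is attained at $\lambda(x)=\min(x_+,2\beta)$. The three functions vanish for $x\le0$. For $x\ge0$, $\theta$ is increasing, and

$$\theta x-\tfrac12\alpha\theta^2=G,\qquad (1+\gamma)x\le\alpha\theta\le2x,\qquad \tfrac12\lambda^2\le G\le\tfrac12x^2,\qquad V\le\theta^2 .\tag{2}$$

Let $x_*$ solve $G(x_*)=L$. The number $\Psi=V(x_*)/2L$ depends only on $\alpha$ and $b$, and

$$\Psi=\frac{1+\sqrt{1-\alpha}}{2\alpha}\qquad\text{for } b\ge1/\sqrt2 .\tag{3}$$

Divide time into windows of length $\Delta=e^{N/p^2}$, and fix $\kappa\in(0,1)$. A window is *slow* if it contains fewer than $Np^{-\kappa}\Delta$ flips. The *falling time* $\tau$ is the start of the first slow window. Its exponent will not depend on $\kappa$.

**Theorem.** *Fix $\alpha,\kappa\in(0,1)$ and $b,\epsilon>0$, and let $p$ be large enough. Start from any configuration independent of the couplings. With probability tending to one as $N\to\infty$,*

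$$(\Psi-\epsilon)\frac{\log p}{p}\le\frac{\log\tau}{N}\le(\Psi+\epsilon)\frac{\log p}{p}.$$

*There are also configurations from which the system stays within $N/p$ flips for a time $e^{cN/p}$, again with probability tending to one. Here $c>0$ does not depend on $p$.*

Throughout the proof, $\eta>0$ is small in terms of $\alpha,b,\kappa,\epsilon$. Constants $c,C$ may depend on these five numbers, whereas $C_1$ depends only on $\alpha,b$. The symbols $o$ and $O$ refer to $p\to\infty$, with $N$ large in terms of $p$. "With high probability" refers to $N\to\infty$. We omit integer parts, and set

$$\nu=\frac N{2p},\qquad \ell=L^{1/100},\qquad M=\nu\ell^4,\qquad M_1=\nu L^3,\qquad k=L^{10}.$$

The distance $d(s,s')$ is the Hamming distance divided by $\nu$. The successive configurations visited are $X_0,X_1,\dots$. We write $P_s$ for their law in a fixed sample, and $\mathbb P,\mathbb E$ for the disorder.

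Set $u_0=x$, $\sigma_0=1$ and $\sigma_i=s_is'_i$. The covariances of the fields are averages of $\sigma_A$, which give powers of the overlap $1-d/p$. For $d=d(s,s')\le L^4$, up to factors $1+O(p^{-1/2})$,

$$\begin{aligned}\mathbb E\,u_i(s)u_j(s')&\simeq\frac{\alpha}{2\nu}\sigma_i\sigma_je^{-d}&&(i\ne j\ \text{ or }\ i=j=0),\\ \mathbb E\,u_i(s)u_i(s')&\simeq\alpha\sigma_ie^{-d},\qquad \mathbb E\,v_i(s)v_i(s')\simeq(1-\alpha)\sigma_ie^{-d}&&(i\ge1).\end{aligned}\tag{4}$$

The other covariances vanish. Let $\chi_i=x-u_i$ and $\zeta_i=x-h_i$, and let $s^B$ be $s$ with the sites of $B$ flipped. Exactly,

$$x(s^{\{i\}})=(1-1/\nu)\,x(s)+\chi_i(s)/\nu .\tag{5}$$

Substitution in (4) gives an *orthogonality rule*. Suppose that $s,s'$ agree on $B$ and that $j\notin B$, where $j=0$ is allowed. Then, at leading order, the fields $u_j(s'),v_j(s')$ are uncorrelated with

$$\chi_i(s),\ v_i(s)\quad(i\in B),\qquad\text{and}\qquad e^{|B|/\nu}x(s^B)-x(s).\tag{6}$$

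We shall apply (4) to linear forms in the fields whose absolute coefficients add up to at most $\nu L^C$, with at most $L^C$ attached to any one site $i\ge1$. For two such forms, the corrections to (4) change the covariance by $O(\nu L^Cp^{-1/2})$. If their configurations are at distance at least $d$, the covariance itself is $O(\nu L^Ce^{-d})$.

An exponentially long trajectory could find places where these Gaussian statistics fail, and we must exclude this. Call a random set of configurations *rare* if any $n\le p$ given configurations, with mutual distances in $[L^2,4L^3]$, all belong to it with probability at most $e^{-n\nu L^5}$. Below we define *irregular*, *exceptional* and *barren* configurations. Together they form a set $\mathcal B$ that is a union of rare sets, whose number does not depend on $N$. A configuration is *clean* if its distance from $\mathcal B$ exceeds $L$.

A step is *fast* if it starts from a configuration with $\rho\ge p^{-1+\eta/2}$. A fast step lands in a given set of at most $\nu L^{11}$ sites with probability at most $p^{-\eta/3}$. For such sets, which may depend on the past,

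$$P_s(\text{at least }n'\text{ of }n\text{ steps are fast and land in these sets})\le2^np^{-\eta n'/3}.\tag{7}$$

**Lemma 1.** *With high probability, all configurations within distance $L^3$ of $X_0$ are clean, and for every $s$*

$$P_s\big(\text{at least }\tfrac9{10}\text{ of the first }M_1\text{ steps are fast, and }X_{M_1}\text{ is not clean}\big)\le e^{-\nu L^3}.$$

*Proof.* A ball of radius $2L^3$ has at most $e^{2\nu L^4}$ points, which gives the first claim. Since $2^Ne^{2p\nu L^4-p\nu L^5}\to0$, with high probability no such ball contains $p$ points of one rare set at mutual distances at least $L^2$. Within each such ball, $\mathcal B$ is therefore covered by balls of radius $L^2$ whose number is bounded independently of $N$.

If $X_{M_1}$ is not clean, it lies within $2L^2$ of one of their centers, $s'$. Apply (7) to the sites that have already been flipped or on which $s,s'$ differ. Except with probability $2^{M_1}p^{-\eta M_1/30}$, at least $0.8M_1$ steps land outside this set. At least $0.6M_1$ of the sites so flipped are not flipped again. Then $d(X_{M_1},s')\ge0.6L^3>2L^2$. ∎

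We next relate $\rho$ to $x$. Let $\psi(y)=\min(1,y_+)$ and $A_\xi=[\sum_i\psi(\zeta_i-\xi)^2]^{1/2}$. Call $s$ *regular* if $|x(s)|\le L^3$ and $|A_\xi-(\mathbb EA_\xi^2)^{1/2}|\le\sqrt\nu L^3$ for all integers $0\le\xi\le2\beta+3\sqrt L$.

**Lemma 2.** *The irregular configurations form a union of $O(\sqrt L)$ rare sets. At a regular configuration,*

$$\rho\ge e^{-G(x)-C\sqrt L}\qquad\text{if }G(x)\le(1-\eta)L,\tag{8}$$

$$\sum_{i:\,h_i\ge h}w(h_i)\le e^{C\sqrt L}\big[Ne^{-G(x)}+\nu\,w(h)\big]\qquad\text{for all }h\ge-\infty.\tag{9}$$

*Proof.* By (4), the joint covariance matrix of the $\zeta_i$ at $n\le p$ separated configurations has bounded norm. Each $A_\xi$ is $1$-Lipschitz in $\zeta$, so $\mathbb EA_\xi=(\mathbb EA_\xi^2)^{1/2}+O(1)$. By Gaussian concentration for the sum of the $A_\xi$, deviations of the same sign at all $n$ points have probability at most $e^{-cn\nu L^6}$. The same holds for $x$, whose sum has variance at most $n/\nu$.

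Now $\mathbb EA_\xi^2=Ne^{-\xi^2/2+O(\sqrt L)}$. Write $\lambda=\lambda(x)$. Under the assumption in (8), taking $\xi=\lceil\lambda\rceil$ shows that at least $Ne^{-\lambda^2/2-C\sqrt L}$ sites have $\zeta_i\ge\lambda$. Each has rate at least $w(x-\lambda)=e^{-\lambda(x-\lambda)}$. This gives (8).

For $\xi\ge1$, at most $Ne^{-\xi^2/2+C\sqrt L}+2\nu L^6$ sites have $\zeta_i\ge\xi$. For the largest $\xi$ this is at most $3\nu L^6$. Sort the sites into $\zeta_i<1$, unit intervals, and the remaining tail. Bound the rate by $w(h)$ in the terms proportional to $\nu L^6$. In the others use $e^{-\xi^2/2}w(x-\xi)\le e^{-\xi^2/2-\lambda(x-\xi)}\le e^{-G(x)}$. This gives (9). ∎

Define $x_\eta$ by $G(x_\eta)=(1-\eta)L$. A configuration is *mobile* if it is regular and $x\le x_\eta$. Steps from mobile configurations are fast.

The next lemma is the main estimate. To make a bound hold at all relevant starting points, we use many almost uncorrelated replicas, an idea taken from Subag's treatment of free-energy landscapes [10].

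**Lemma 3.** *For clean $s$ and $0\le y\le x_*$,*

$$P_s\big(X_0,\dots,X_{M-1}\text{ are mobile},\ x(X_M)\ge y\big)\le e^{-\nu V(y)+o(\nu L)}.$$

*Proof.* Call this probability $\pi$. We may suppose $\pi\ge e^{-\nu V(x_*)}$. Perform $k$ independent runs of $M$ steps from $s$, one after another. A step, and its site, are *fresh* for a run if that site has not been flipped before in any run. By (7), a run is mobile and has more than $\nu\ell/2$ non-fresh steps with conditional probability at most $2^Mp^{-\eta\nu\ell/6}\le\pi/2$. Hence, with probability at least $(\pi/2)^k$, every run realizes the event of the lemma with at most $\nu\ell/2$ non-fresh steps.

Fix such a family of runs. At step $t$, let $i_t$ be the site flipped, and let $x_t,h_t,\zeta_t$ be the values of $x,h_{i_t},\zeta_{i_t}$ just before the flip. For any $\mu_t\in[0,2\beta]$ we have $w(h)\le e^{-\mu_th}$. By (8), a fresh step thus has probability at most

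$$N^{-1}\exp\big[\mu_t\zeta_t-\mu_tx_t+G(x_t)+C\sqrt L\big].\tag{10}$$

Any other step has probability at most $1/kM$. Let $\mathsf w$ be the product of these factors $1/N$ and $1/kM$. The sum of $\mathsf w$ over all families is at most $2^{kM}$.

Since a run may reverse its flips, we follow the highest point of the subcube it spans. Cut each run into blocks of $\nu\ell^{-2}$ steps. Let $Q_0$ be the subcube at $s$ spanned by the sites that the run shares with earlier runs. Obtain $Q_j$ from $Q_{j-1}$ by adding the fresh sites of block $j$. If $f(r)$ of the run's fresh sites are flipped in the configuration $r$, put

$$\phi(r)=\Big(1-\frac1\ell\Big)\exp\frac{f(r)-M}{\nu\ell^3},\qquad W_j=\max_{r\in Q_j}\phi(r)V(x(r)).$$

As $s$ is clean, $|x|\le L^3$ on these subcubes. At the end of the run $f\ge M-\nu\ell$. Therefore

$$W_0\le e^{-\ell}V(L^3)=o(1),\qquad W_{\rm end}\ge(1-2/\ell)V(y).\tag{11}$$

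Let $r_j$ attain $W_j$, with $r_j=s$ if $W_j=0$. Let $B_j$ be the set of fresh sites of block $j$ that are flipped in $r_j$, and let $r_j^-\in Q_{j-1}$ be $r_j$ with these sites restored. Write

$$d_j=|B_j|/\nu,\quad z_j=x(r_j),\quad\phi_j=\phi(r_j),\quad\theta_j=\theta(z_j),\quad\Theta_j=\phi_j\theta_j,\quad I_j=e^{d_j}x(r_j)-x(r_j^-).$$

By convexity of $V$, and since $\phi(r_j^-)V(x(r_j^-))\le W_{j-1}\le W_j\le\phi_j\theta_j^2$,

$$\Theta_jI_j\ge\phi_j\big[V(z_j)-V(x(r_j^-))\big]+d_j\Theta_jz_j\ge W_j-W_{j-1}+d_j\big(\Theta_jz_j-2\ell^{-3}\phi_j\theta_j^2\big).\tag{12}$$

For a fresh step in block $j$, choose $\mu_t=(1-\phi_j)\lambda(x_t)$ if $i_t\in B_j$, and $\mu_t=\lambda(x_t)$ otherwise. Consider the form

$$\Lambda=\sum_{t\ \rm fresh}\mu_t\zeta_t+\nu\sum_j\Theta_jI_j,$$

summed over all the runs. We compute its variance with the configurations and coefficients held fixed. By (6), its terms are uncorrelated at leading order, also between runs, except for the pairs $\zeta_t,I_j$ with $i_t\in B_j$. For these, (4) gives a covariance of at most $\alpha e^{d_j}/\nu$. Also $\operatorname{Var}\zeta_t\le1$ and $\operatorname{Var}I_j=\alpha(e^{2d_j}-1)/2\nu$ at leading order. Thus

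$$\operatorname{Var}\Lambda\le\sum_t\mu_t^2+\alpha e^{2/\ell^2}\sum_j\sum_{i_t\in B_j}(2\mu_t\Theta_j+\Theta_j^2)+o(\nu).\tag{13}$$

Combining (10), (12) and (13), the probability of the family is at most

$$\mathsf w\exp\Big[\Lambda-\tfrac12\operatorname{Var}\Lambda-\nu\sum_{\rm runs}(W_{\rm end}-W_0)-\sum_{t\ \rm fresh}R_t+CkM\sqrt L\Big].\tag{14}$$

Here $R_t=0$ if $i_t\notin B_j$. Otherwise, dropping indices,

$$R=\mu x-\tfrac12\mu^2-G(x)+\Theta z-2\ell^{-3}\phi\theta^2-\alpha e^{2/\ell^2}\big(\mu\Theta+\tfrac12\Theta^2\big).$$

We claim that $R\ge0$. The configuration before step $t$ lies in $Q_j$ and has $f\ge f(r_j)-\nu\ell$. So $V(x)\le e^{1/\ell^2}V(z)$, and convexity gives $x\le e^{1/\ell^2}z$. Hence $\lambda=\lambda(x)\le2\theta$ and $G(x)\le G(z)+C\ell^{-2}\theta^2$. By (1) and (2),

$$\mu x-\tfrac12\mu^2+\Theta z-\alpha\big(\mu\Theta+\tfrac12\Theta^2\big)=(1-\phi)G(x)+\phi G(z)+\tfrac12\phi(1-\phi)\big[(\lambda-\alpha\theta)^2+\alpha(1-\alpha)\theta^2\big].$$

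Since $1-\phi\ge1/\ell$, we obtain $R\ge\phi\theta^2[\alpha(1-\alpha)/2\ell-C/\ell^2]\ge0$. This is the step that requires a violation of detailed balance.

It remains to remove the dependence of the coefficients on the sample. Round each $\mu_t$ down to an integer, and each $\Theta_j\in[0,L^4]$ down to a multiple of $1/p$. This lowers the right side of (13). It lowers $\mu_tx_t$ by at most $C\sqrt L$ and $\Theta_jI_j$ by at most $CL^3/p$. So (14), without the $R_t$, holds for the rounded form. For a given family, the number of choices of the $r_j$ is at most $2^{kM\ell^6}$, and the number of possible rounded forms is $e^{k\,o(\nu L)}$.

Let $Z(s)$ be the average of $\exp(\Lambda-\frac12\operatorname{Var}\Lambda)$ over all families and all possible rounded forms, with weights proportional to $\mathsf w$. These weights are deterministic, so $\mathbb EZ(s)=1$. Call $s$ *exceptional* if $Z(s)\ge e^{\nu L^6}$. For $n\le p$ separated points, the mean of the product of the $Z$'s is at most $\exp(p^2\nu L^Ce^{-L^2/2})\le e^\nu$. By Markov's inequality the exceptional set is rare.

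A clean $s$ is not exceptional. Summing (14) and using (11),

$$(\pi/2)^k\le\exp\big[\nu L^6-k\nu V(y)+k\,o(\nu L)\big].$$

Since $k=L^{10}$, the lemma follows. ∎

The beginning of the trajectory needs a variant. Take $k=1$ and $\phi\equiv1/2$. The derivation of (14) then applies to runs of any length $n\le M$, with any number of non-fresh steps. At the initial configuration, with high probability, $W_0=V(x(X_0))/2\le1$ and the corresponding averages $Z$ are all below $e^\nu$. So a mobile run from $X_0$ exceeds $x_\eta$ within $M$ steps with probability at most $e^{-c\nu L}$.

We can now prove the lower bound of the theorem. Let $n_*$ be the first $n$ for which $X_n$ is not both clean and mobile. Apply Lemma 1 at $X_{n-M_1}$ and Lemma 3 at $X_{n-M}$, using the first claim of Lemma 1 and the variant for small $n$. A union bound gives, with high probability,

$$n_*>n_-=e^{\nu V(x_\eta)-\eta\nu L}.$$

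We check that these steps contain no slow window. Let $G(y)=\eta L$ and $n_1=Np^{-\kappa}\Delta$. Given the path up to step $n-M$, the event $\{n<n_*,\ x(X_n)\ge y\}$ has probability at most $e^{-c\nu L}$, by Lemma 3. Apply Azuma's inequality on each residue class modulo $M$. In a given stretch of $n_1$ steps, the event occurs at most $n_1/p$ times, except with probability $Me^{-cn_1/Mp^2}$.

By (8), the mean holding time at a mobile configuration is at most $p/N$, and at most $p^{2\eta}/N$ if $x\le y$. The means over a stretch preceding $n_*$ thus add up to at most $2p^{2\eta-\kappa}\Delta\le\Delta/4$. Given the path, the holding times are independent exponentials, so their sum exceeds $\Delta$ with probability at most $e^{-\Delta/2}$. Both error probabilities are doubly exponentially small in $N$, and can be summed over all stretches. Since the total flip rate is at most $N$, with high probability

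$$\tau\ge n_-/4N\ge e^{\nu V(x_*)-C_1\eta\nu L}.\tag{15}$$

We turn to the upper bound. Let $m=\delta\nu$, where $\delta>0$ is a constant chosen small in terms of $\eta$. Call $s^*$ a *trap* if two conditions hold in the ball of $m$ flips around it. The total rate of moving away from $s^*$ is at most $m/5$. From $m/2$ flips onwards, the rate of moving towards $s^*$ is at least $2m/5$.

By comparison with a biased walk, an excursion from $m/2$ flips reaches $m$ flips with probability at most $2^{1-m/2}$. A system started at a trap therefore stays in the ball for a time $e^{m/4}\gg\Delta$, with high probability. Its total flip rate there is at most $2m\le N/p$, so with high probability the next complete window is slow.

**Lemma 4.** *From any clean mobile $s$, a trap is reached within $2M$ steps with probability at least $\pi_0=e^{-\nu V(x_*)-C_1\eta\nu L}$.*

*Proof.* We first prescribe a climb. For an integer $\xi\in[-L^3-1,x_\eta]$, set $\bar x_1=\xi$ and, following (5), $\bar x_{t+1}=(1-1/\nu)\bar x_t+\bar\chi_t/\nu$. In a first stage of $M$ steps take

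$$\bar\chi_t=\alpha\lambda(\bar x_t),\qquad\bar v_t=-(1-\alpha)\lambda(\bar x_t).$$

Then $|\bar x_t|$ decays at least as $e^{-(1-\alpha)t/\nu}$, and ends at $o(1)$. In a second stage take

$$\bar\chi_t=\alpha\theta(\bar x_t)+1,\qquad\bar v_t=0,$$

until $\bar x_t$ reaches $x^+=x_*+5\eta\sqrt L$. By (2) this takes $O(\nu\log L)$ steps, so the total length is $M'\le2M$. With $\bar h_t=\bar x_t-\bar\chi_t+\bar v_t$, define the cost and the gain

$$S=\sum_t\Big[\frac{\bar\chi_t^2}{2\alpha}+\frac{\bar v_t^2}{2(1-\alpha)}\Big]=O(\nu L),\qquad\Gamma=\sum_t\big[\min(G(\bar x_t),L)-2\beta(\bar h_t)_+\big].$$

A step of the first stage contributes $\lambda(\bar x_t)^2/2\le(1-\eta)L$ to both. In the second stage $\bar h_t\le0$, and $\frac12\alpha\theta^2-G=\theta(\alpha\theta-\bar x_t)\le\nu\theta\,(\bar x_{t+1}-\bar x_t)$. Above $x_*$, the truncation at $L$ costs at most $C_1\eta\nu L$. Hence

$$S-\Gamma\le\nu V(x_*)+C_1\eta\nu L.\tag{16}$$

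Split the sites into $2k$ equal groups. A path $\omega$ of class $a\le k$ flips distinct sites, taken from group $2a-1$ in the first stage and from group $2a$ in the second. Let $s(t)$ be its configuration before step $t$, and $s^*$ its endpoint. Let $\chi_t,v_t$ be the fields of site $i_t$ at $s(t)$, and put $h_i^*(s')=s_i^*s_i'h_i(s')$. Define

$$D_\omega=\sum_t\big(|\chi_t-\bar\chi_t|+|v_t-\bar v_t|\big),\qquad K_\omega=\min_{s',U}\ \min\Big\{\frac1{|U|}\sum_{i\in U}h_i^*(s'),\ x(s')-x_*\Big\}.$$

Here $s'$ ranges over the ball of $m$ flips around $s^*$, and $U$ over the sets of $m/10$ sites.

If $s$ is clean and $K_\omega\ge\eta\sqrt L$, then $s^*$ is a trap. Indeed, at each $s'$ fewer than $m/10$ sites have $h_i^*<\eta\sqrt L$. Of the other sites, those that differ from $s^*$ flip back at rate one. Those that agree with $s^*$ have total rate $o(\nu)$ by (9), because $G(x(s'))\ge(1+c)L$ and $w(\eta\sqrt L)=p^{-2b\eta}$.

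Let $E_\omega$ be the event $\{D_\omega\le8M,\ K_\omega\ge2\eta\sqrt L\}$. We show that, for any fixed $s$ and $\xi$,

$$\mathbb P(E_\omega)\ge e^{-S-CM\sqrt L}.\tag{17}$$

Tilt the disorder by $e^{\Lambda_\omega}$, where $\Lambda_\omega=\sum_t[\bar\chi_t\chi_t/\alpha+\bar v_tv_t/(1-\alpha)]$. By (6), $\operatorname{Var}\Lambda_\omega=2S+o(\nu)$, and the tilted means of $\chi_t,v_t$ are $\bar\chi_t+o(1),\bar v_t+o(1)$. So $D_\omega\le8M$ with tilted probability at least $1/2$. On this event $|\Lambda_\omega-2S|\le CM\sqrt L$. It therefore suffices to show that $K_\omega\ge2\eta\sqrt L$ with high tilted probability.

By (4), the tilted mean of $h^*_i(s')$ is, up to $o(1)$,

$$\sum_ts_i^*s_i(t)\,e^{-d(s',s(t))}\Big[\frac{\bar\chi_t}\nu\,\mathbf 1\{s'_{i_t}\ne s_{i_t}\}-(\bar\chi_t-\bar v_t)\,\mathbf 1\{i=i_t\}\Big].$$

The mean of $x(s')$ is given by the first term without the signs. The first stage contributes $o(1)$. At $s'=s^*$, the means of $x$ and $h_i$ are thus $x^++o(1)$, unless $i=i_t$ is flipped in the second stage. In that case, by (2), the mean of $h_i$ is

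$$x^+-e^{-d(s^*,s(t))}(2\bar x_t-\bar\chi_t)+o(1)\ge\gamma x^+-o(1)\ge5\eta\sqrt L .$$

Moving from $s^*$ to $s'$ changes the distances by at most $\delta$ and changes at most $m$ indicators. All means therefore change by at most $C_1\delta\sqrt L$.

The fluctuations are unaffected by the tilt, and we control them by union bounds. A sum of $j\le m$ variables $h_i(s^*)$ has variance at most $(1+\delta)j$, and there are at most $p^je^{2\nu}$ such sums. With high probability, each deviates by at most $j\sqrt{2(1+\delta)L}+C\nu$. For sums over sites of the path there are at most $2^{2M}$ choices, and the deviation is $o(\nu\sqrt L)$. Split $U$ into its sites on and off the path. Since $x_*\ge\sqrt{2L}$, every average of $h_i(s^*)$ over a set $U$ is at least $4\eta\sqrt L$.

Next, $\sum_U[h_i^*(s')-h_i(s^*)]$ has variance at most $C_1\delta|U|$, and $x(s')$ has variance at most $1/\nu$. There are at most $e^{2mL}$ pairs $(s',U)$. So the averages of these increments, and $x(s')$, deviate by at most $C_1\sqrt{\delta L}$. For small $\delta$ we get $K_\omega\ge2\eta\sqrt L$, which proves (17).

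Consider now two paths $\omega,\omega'$ of one class, sharing $n$ sites in their first stages. Delete the terms of these sites from $\Lambda_{\omega'}$. If $n\le M/2$, what remains has covariance $o(\nu)$ with $\Lambda_\omega$. Indeed, the two second stages are at distance at least $\ell^4$, and (6) covers all other pairs of terms. Chernoff's bound gives

$$\mathbb P(E_\omega\cap E_{\omega'})\le p^{(1-\eta)n}e^{-2S+CM\sqrt L}.$$

The average of $p^{(1-\eta)n}$ over pairs is at most $(1+4kMp^{1-\eta}/N)^M\le e^M$. In particular, the pairs with $n>M/2$ form a fraction at most $e^Mp^{-(1-\eta)M/2}\le e^{-2S}$. By the Paley–Zygmund inequality, with probability at least $e^{-CM\sqrt L}$, the event $E_\omega$ holds for a fraction at least $e^{-S-CM\sqrt L}$ of the class.

We amplify this by concentration, a device due to Frieze [11]. For a large constant $C_0$, set

$$F_a=\log\Big\langle\exp\Big(-C_0\sqrt L\,\big[D_\omega+\nu(2\eta\sqrt L-K_\omega)_+\big]\Big)\Big\rangle_a ,$$

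where the bracket is the uniform average over class $a$. The penalty in the exponent is a maximum of affine functions of the couplings, each of variance at most $CLM$. The gradient of $F_a$ is, up to sign, a convex combination of their linear parts. So $F_a$ is a $\sqrt{CLM}$-Lipschitz function of standard Gaussians. Comparing its concentration with the preceding lower bound on a probability gives

$$\mathbb EF_a\ge-S-CML^{3/4}=-S-o(\nu L).$$

Linear parts from different classes have covariance at most $\nu/k$. For two terms coming from $D_\omega$ this follows from (6). The terms coming from $K_\omega$ are at distance at least $\ell^4-1$ from all configurations used by another class. For separated starting points the covariance is at most $\nu L^Ce^{-L^2/2}$. The sum of the $F_a$ over all classes and $n\le p$ separated points therefore has squared Lipschitz constant at most $CnkLM$.

Call $s$ *barren* if $\sum_aF_a<-k(S+\eta\nu L)$ for some $\xi$. For each $\xi$, this happens at all $n$ points with probability at most $e^{-cnk\nu L/\ell^4}$. The barren set is thus a union of rare sets.

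Finally let $s$ be clean and mobile, and take $\xi=\lfloor x(s)\rfloor$. Some class has $F_a\ge-S-\eta\nu L$. The paths with $K_\omega<\eta\sqrt L$ contribute at most $e^{-C_0\eta\nu L}$ to $e^{F_a}$, which is less than half of it for large $C_0$. All other paths end in traps. By (5), $\sum_t|x_t-\bar x_t|\le\nu+D_\omega$, and by (9), $\rho\le e^{-\min(G(x),L)+C\sqrt L}$. Since $G$ and $\log w$ are $2\beta$-Lipschitz,

$$P_s(\omega)\ge N^{-M'}\exp\big[\Gamma-C_0\sqrt L\,D_\omega-CM\sqrt L\big].$$

The class contains at least $(N/4k)^{M'}$ paths. Summing over those that end in traps gives at least $e^{\Gamma-S-2\eta\nu L}$, and (16) concludes the proof. ∎

Lemma 4 applies to $X_0$, so traps exist. This proves the second statement of the theorem.

To finish the first, suppose that none of the first $1/\pi_0$ windows is slow. They then contain at least $n_0=Np^{-\kappa}\Delta/\pi_0$ steps. By comparison with a Poisson process, with high probability at most $2p^{\kappa+2\eta-1}n_0=o(n_0)$ of their steps start from configurations with $\rho<p^{-1+2\eta}$. Hence, for at least half of the $n\le n_0$, we have $\rho(X_n)\ge p^{-1+2\eta}$ and at least $9/10$ of the preceding $M_1$ steps are fast. Since $n_0e^{-\nu L^3}\to0$, Lemma 1 shows that with high probability all these $X_n$ are clean. By (9) they are mobile.

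Start a trial of $2M$ steps whenever the system is clean and mobile and no trial is running. At least $n_0/5M$ trials are completed in these windows. By Lemma 4 and the strong Markov property, the probability that so many trials occur and all fail is at most $(1-\pi_0)^{n_0/5M}\to0$. So, with high probability, either a slow window has occurred or a trap has been reached by time $\Delta/\pi_0$. As $\log\Delta=o(\nu L)$,

$$\tau\le e^{\nu V(x_*)+C_1\eta\nu L}.\tag{18}$$

Since $\nu V(x_*)=\Psi N\log p/p$, the bounds (15) and (18) prove the theorem for small $\eta$. ∎

The lower bound, with the value (3), holds in fact for every $\beta\ge\sqrt L$, including zero temperature. One defines $G$ and $V$ with $b=1$. That half of the proof then uses only $w(h)=1$ for $h\le0$, and $w(h)\le e^{-\mu h}$ for $0\le\mu\le2\sqrt L$.

We have thus shown that, for large $p$ and any partial symmetry, the moving state is metastable with an exponentially long lifetime. At low temperature, the configurations with $x\ge x_*$ form a fraction of about $\exp(-N\log p/\alpha p)$ of phase space. The exponent (3) is smaller than the corresponding value $1/\alpha$ for a blind search by the factor $(1+\sqrt{1-\alpha})/2$, so the density of traps alone does not give the falling time.

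Several questions remain. Our estimates need very large $p$. The theorem locates the first slow window, but does not say that this window is spent in a single trap. The exact exponent of the escaping time, and the broad distribution of trapping times suggested by the simulations of [2], are not established here.
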